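\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Hu}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Na}{\mathcal N_\alpha}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal growth conditions]{Optimal growth conditions in uniqueness theorems for weighted harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\alpha$-harmonic functions $u$ in the upper half-plane with zero boundary value. For $\alpha\neq0$, Olofsson and Wittsten proved that such a function is zero if it has temperate growth and $u(z)/(\im z)^{\alpha+1}$ tends to zero along a sequence $z_j\to\infty$. We replace temperate growth by a necessary and sufficient condition, expressed in terms of the product $\prod(1+r/|z_j|)$. The criterion applies to all sparse sequences. Every sequence tending to infinity has a sparse subsequence, and the sparseness condition is sharp. For vanishing along a half-line we show that the critical growth is order $1/2$, minimal type. For arbitrary curves we prove uniqueness up to growth $\exp(o((\log r)^2\log\log r))$ and construct counterexamples for every order bound above $1/4$. Thus the analogue of Wiman's theorem is false.
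\end{abstract}

\maketitle

\section{Introduction}

Write $z=x+iy$ and let $\Hu=\{z\in\C: y>0\}$. For $\alpha>-1$, a function $u\in C^2(\Hu)$ is called $\alpha$-harmonic if
$$
\partial\,(y^{-\alpha}\bar\partial u)=0\quad\text{in }\Hu .
$$
Let $\Na$ be the space of $\alpha$-harmonic functions such that $u(\cdot+iy)\to0$ in $\mathcal D'(\R)$ as $y\to0+$. It contains every $\alpha$-harmonic function with limit zero at each real point. We shall see that
$$
M(r,u)=\sup\{|u(z)|:\ z\in\Hu,\ |z|\le r\}
$$
is finite for $u\in\Na$. Since $y^{\alpha+1}\in\Na$, a condition at infinity is needed to single out the zero function.

Olofsson and Wittsten \cite[Theorems 1.1 and 6.5]{OW} found a very weak such condition. Let $\alpha\ne0$, and let $u\in\Na$ have temperate growth, meaning that $|u(z)|\le C(|z|^2/y)^N$ for some $C,N$ and all large $|z|$. They proved that $u=0$ as soon as
\begin{equation}\label{vanish}
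\lim_{j\to\infty}\frac{u(z_j)}{(\im z_j)^{\alpha+1}}=0
\end{equation}
for one sequence $z_j\to\infty$ in $\Hu$. The purpose of this paper is to find out how much growth can really be allowed.

Let $\{z_j\}_{j\ge1}$ be distinct points of $\Hu$ whose moduli $r_j=|z_j|$ are nondecreasing and tend to infinity. Set
\begin{equation}\label{DPi}
D_j=\prod_{l\ne j}\frac{r_j+r_l}{|z_j-z_l|},\qquad
\Pi(r)=\prod_{j=1}^\infty\Big(1+\frac r{r_j}\Big).
\end{equation}
We call the sequence \emph{sparse} if $\log D_j=o(\log j)$. Since
\begin{equation}\label{coth}
\log D_j\le\sum_{l\neq j}\log\coth\big(\tfrac12|\log(r_l/r_j)|\big),
\end{equation}
a sequence with $r_{j+1}/r_j\ge q>1$ is sparse regardless of the arguments of its points. In particular, every sequence tending to infinity has a sparse subsequence. Our main result is the following.

\begin{theorem}\label{main}
Let $\alpha>-1$ and $\alpha\neq0$. Let $\{z_j\}$ be a sparse sequence in $\Hu$ and let $\omega$ be any positive function on $[1,\infty)$. The following are equivalent.
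\begin{enumerate}
\item The only $u\in\Na$ satisfying \eqref{vanish} and $M(r,u)=O(\omega(r))$ as $r\to\infty$ is $u=0$.
\item $\displaystyle\liminf_{r\to\infty}r^k\omega(r)/\Pi(r)=0$ for every $k\in\N=\{0,1,2,\dots\}$.
\end{enumerate}
\end{theorem}

The product $\Pi$ grows faster than every power of $r$, whereas temperate growth makes $M(r,u)$ polynomially bounded (see Lemma \ref{growth}). So Theorem \ref{main} strictly enlarges the uniqueness class of \cite{OW} for every sequence. For example, if $|z_j|=q^j$, then condition (2) reads
$$
\liminf_{r\to\infty}\frac1{\log r}\Big(\log\omega(r)-\frac{(\log r)^2}{2\log q}\Big)=-\infty .
$$
The theorem becomes false if $o(\log j)$ is replaced by $O(\log j)$ in the definition of sparseness (see Proposition \ref{sparsesharp}). It also identifies the majorants $\omega$ that work for all sequences at once (see Corollary \ref{universal}).

We then consider vanishing along larger sets. We say that $u$ \emph{vanishes along} an unbounded set $E\subset\Hu$ if $u(z)/y^{\alpha+1}\to0$ as $E\ni z\to\infty$.

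\begin{theorem}\label{halfline}
Let $\alpha>-1$ and $\alpha\ne0$, and let $\ell$ be a half-line in $\Hu$. If $u\in\Na$ vanishes along $\ell$ and
\begin{equation}\label{half}
\liminf_{r\to\infty}r^{-1/2}\log^+M(r,u)=0,
\end{equation}
then $u=0$. For every $\eps>0$ there is a nonzero $u\in\Na$ which vanishes along $\ell$ and satisfies $M(r,u)=O(e^{\eps\sqrt r})$.
\end{theorem}

The ray and geodesic theorems of \cite{OW} for $\alpha=0$ have similar extensions (see Theorem \ref{harmonic}).

By Wiman's theorem, a nonconstant entire function of order less than $1/2$ is unbounded on every curve tending to infinity. One might therefore expect Theorem \ref{halfline} to hold for all curves. It does not.

\begin{theorem}\label{curves}
Let $\alpha>-1$ and $\alpha\neq0$.
\begin{enumerate}
\item Let $E\subset\Hu$ meet every large circle centered at the origin. If $u\in\Na$ vanishes along $E$ and
$$
\liminf_{r\to\infty}\frac{\log^+M(r,u)}{(\log r)^2\log\log r}=0,
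$$
then $u=0$.
\item Let $1/4<\rho<1/2$. There are $b\in\R$ and a nonzero $u\in\Na$ with $\log^+M(r,u)=O(r^\rho)$ which vanishes along the curve
$y=(x^{1-\rho}+bx^{1-2\rho})/\rho$, $x\to+\infty$.
\end{enumerate}
\end{theorem}

Unlike the first two theorems, this one leaves a gap. We have not determined the critical growth for arbitrary curves.

The closest earlier work is \cite{OW}, which improved a theorem of Carlsson and Wittsten \cite{CW} requiring vanishing along an interval of vertical lines. For harmonic functions we mention Siegel and Talvila \cite{ST} and Borichev, Chill and Tomilov \cite{BCT}. From \cite{OW} we take the polynomials $p_k$ below, the use of horizontal regularization, and the observation that the Enestr\"om--Kakeya argument keeps these polynomials away from zero. Our operator $T$ is the classical integral solution of the Euler--Poisson--Darboux equation \cite{Darboux}, a Dirichlet average in the sense of Carlson \cite{Carlson}. Studying solutions through an associated analytic function is the method of Bergman and Gilbert \cite{Gilbert}. Lagrange interpolation is a standard tool for entire functions bounded on a sequence, see Boas \cite{Boas}. For interpolation in order zero, see \cite{BGM}.

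In Section \ref{secrep} we describe $\Na$ without any growth assumption. In Section \ref{secquot} we show that $u/y^{\alpha+1}$, suitably normalized, is close to an entire function of $z$ when $\alpha<0$, and of $\bar z$ when $\alpha>0$. In Section \ref{secseq} the error is absorbed in a Lagrange interpolation formula, at a radius chosen in the manner of P\'olya peaks. This proves Theorem \ref{main}. Half-lines and curves are treated in Sections \ref{secline} and \ref{seccurve}.

The letters $C$ and $c$ denote positive constants that may change from line to line. For an entire function $g$ we write $M(r,g)$ for its maximum modulus.

\section{Representation by entire functions}\label{secrep}

In this section we parametrize $\Na$ by the entire functions and compare rates of growth. Here $\alpha>-1$ is arbitrary, and all powers are principal.

For an entire function $f$ set
$$
Tf(z)=(\alpha+1)\int_0^1t^\alpha f((1-t)z+t\bar z)\,dt .
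$$
A change of variables gives
\begin{equation}\label{contour}
y^{\alpha+1}Tf(z)=\frac{\alpha+1}{2i}\int_{\bar z}^z\Big(\frac{z-\zeta}{2i}\Big)^\alpha f(\zeta)\,d\zeta,\quad z\in\Hu .
\end{equation}
Hence $u=y^{\alpha+1}Tf$ satisfies
\begin{equation}\label{dbar}
\bar\partial u(z)=\tfrac i2(\alpha+1)\,y^\alpha f(\bar z),
\end{equation}
and belongs to $\Na$. By the Beta integral, $T$ maps $\zeta^k$ to $k!\,p_k/(\alpha+2)_k$, where
$$
p_k(z)=\sum_{j=0}^kA_jz^{k-j}\bar z^j,\qquad A_j=\frac{(\alpha+1)_j}{j!}\asymp(j+1)^\alpha,
$$
and $(a)_j=a(a+1)\cdots(a+j-1)$.

Conversely, for any $\alpha$-harmonic $u$, formula \eqref{dbar} defines an analytic function $f$ in the lower half-plane. It satisfies
\begin{equation}\label{interior}
|f(\bar z)|\le C\eps^{-1}y^{-\alpha}\sup_{|w-z|\le\eps}|u(w)|,\qquad \eps=\min(1,y/2).
\end{equation}
To see this, average the antianalytic function $y^{-\alpha}\bar\partial u$ against a radial test function supported in $|w-z|\le\eps$, and integrate by parts. We shall also use the functions
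\begin{align*}
J_a(z)&=\frac{\alpha+1}{2i}\int_a^{\bar z}\Big(\frac{z-\zeta}{2i}\Big)^\alpha f(\zeta)\,d\zeta,\\
G_a(z)&=(\alpha+1)\int_0^1(1-t)^\alpha f(a+t(z-a))\,dt .
\end{align*}
The $k$-th Taylor coefficient of $G_a$ at $a$ is that of $f$ multiplied by $k!/(\alpha+2)_k$.

\begin{theorem}\label{rep}
A function $u$ belongs to $\Na$ if and only if $u=y^{\alpha+1}Tf$ for an entire function $f$. Equivalently,
\begin{equation}\label{series}
u=y^{\alpha+1}h,\qquad h=\sum_{k=0}^\infty c_kp_k,\qquad \lim_{k\to\infty}|c_k|^{1/k}=0 .
\end{equation}
Both $f$ and the $c_k$ are uniquely determined by $u$.
\end{theorem}

\begin{proof}
Let $u\in\Na$ and define $f$ by \eqref{dbar}. It suffices to prove that $f$ is entire. Indeed, $u-y^{\alpha+1}Tf$ is then analytic in $\Hu$ with zero distributional boundary value, and so vanishes.

Suppose first that $u$ and $f$ extend continuously to $\R$, so that $u=0$ there. Take $a=-i$. By \eqref{dbar} the function $u+J_a$ is analytic in $\Hu$. It is continuous up to $\R$ by dominated convergence, since $\im(z-\zeta)\ge1-t$ for $\zeta=a+t(\bar z-a)$. On $\R$ we have
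\begin{equation}\label{glue}
u(z)+J_a(z)=\Big(\frac{z-a}{2i}\Big)^{\alpha+1}G_a(z).
\end{equation}
By Morera's theorem, \eqref{glue} continues $G_a$ from the lower half-plane to an entire function. Comparing Taylor coefficients at $a$, we see that $f$ is entire.

In the general case, let $\psi$ be smooth and supported in $[-1,1]$, and let $*$ denote convolution in $x$. The function $u*\psi$ is $\alpha$-harmonic and corresponds to $f*\psi$. By the Banach--Steinhaus theorem it tends to zero locally uniformly in $x$ as $y\to0$. Applying \eqref{interior} to $u*\psi^{(m)}$ gives $(f*\psi)^{(m)}=O(|y|^{-\alpha-1})$ locally near $\R$, for every $m$. Repeated vertical integration shows that $f*\psi$ extends continuously to $\R$. Hence $f*\psi$ is entire.

By the closed graph theorem, for each $R$ there are $m$ and $C$ such that $M(R,f*\psi)\le C\|\psi\|_{C^m}$. By approximation, $f*\psi$ continues analytically to $|z|<R$ for every $\psi\in C^m$ with compact support in $(-1,1)$. Cutting off $x_+^{m+1}/(m+1)!$, we find two such functions with $\delta_0=\psi_1^{(m+2)}+\psi_2$. Therefore $f=(f*\psi_1)^{(m+2)}+f*\psi_2$ continues to $|z|<R$, and $R$ was arbitrary.
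\end{proof}

\begin{remark}
For $\alpha\le-1$ no condition at infinity is needed. Omit the factor $\alpha+1$ in \eqref{dbar}. Then \eqref{interior} shows that $f*\psi$ tends to zero on $\R$. Thus $f=0$, so $u$ is analytic and $u=0$.
\end{remark}

We now compare the growth of $u$ with that of its coefficients. Clearly
\begin{equation}\label{easy}
M(r,u)\le Cr^{\alpha+1}\sum_k(k+1)^{\alpha+1}|c_k|r^k .
\end{equation}
Since $G_0(z)=\sum c_kz^k$, Cauchy's estimates give
\begin{equation}\label{cauchy}
\sum_k(k+1)^a|c_k|r^k\le Cr^{a+1}M(r+1,G_0),\quad r\ge1,\ a\ge0 .
\end{equation}

\begin{lemma}\label{growth}
Let $u\in\Na$ and $a,N\ge0$. There is a constant $C$ such that
$$
\sum_k(k+1)^a|c_k|r^k\le Cr^C\Big(1+\sup_{z\in\Hu,\,|z|\le r+3}y^N|u(z)|\Big),\quad r\ge1 .
$$
In particular, the sum in \eqref{series} is finite if $u$ has temperate growth.
\end{lemma}

\begin{proof}
Let $S$ be the expression in parentheses, let $R=r+2$, and fix an integer $L\ge N+\alpha+1$. By \eqref{interior} we have $|f(\zeta)|\le Cr^CS|\im\zeta|^{-L}$ in the lower half of the disc $|\zeta|\le R$. As $f$ is bounded in the unit disc, it follows that
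$$
|f(t\zeta)|\le Cr^CS|\im\zeta|^{-L},\qquad |\zeta|=R,\ \im\zeta<0,\ 0\le t\le1 .
$$
Thus $|G_0(z)|\le Cr^CS|y|^{-L}$ on the lower half of the circle $|z|=R$.

By \eqref{contour} and Cauchy's theorem, \eqref{glue} holds in $\Hu$ with $a=0$. Since $(1-t)R\le|z-t\bar z|\le2R$, we get a bound of the same form for $J_0$, and hence for $G_0$, on the upper half of the circle. On this circle $|R^2-z^2|=2R|y|$. The maximum principle for $(R^2-z^2)^LG_0(z)$ gives $M(r+1,G_0)\le Cr^CS$. Now use \eqref{cauchy}.
\end{proof}

\section{Quotients of the polynomials $p_k$}\label{secquot}

In this section and the next, $\alpha>-1$ and $\alpha\ne0$. By \cite[Theorem 6.2]{OW}, $p_k$ has no zeros on the unit circle. We need a form of this fact which is uniform in $k$, together with an estimate of how slowly $p_k$ varies with $k$.

Put $Z=z$ and $B_k=1$ if $\alpha<0$. Put $Z=\bar z$ and $B_k=A_k$ if $\alpha>0$. Then
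$$
p_k(z)=B_kZ^k\sigma_k(z),\qquad \sigma_k(z)=\sum_{j=0}^kd_{k,j}q^j,\quad q=\bar Z/Z,
$$
where $d_{k,j}=A_j$ if $\alpha<0$ and $d_{k,j}=A_{k-j}/A_k$ if $\alpha>0$. In both cases $1=d_{k,0}>\dots>d_{k,k}>0$. Set $\kappa=\min(1,|\alpha|)$.

\begin{lemma}\label{ratio}
There are $c,C>0$, depending only on $\alpha$, such that
$$
|\sigma_\nu(z)|\ge c,\qquad
\Big|\frac{\sigma_k(z)}{\sigma_\nu(z)}-1\Big|\le C(\nu+1)^{-\kappa}\,2^{|k-\nu|}
$$
for all $k,\nu\in\N$ and $z\ne0$.
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{onestep}
|\sigma_k|\ge c,\qquad|\sigma_{k+1}/\sigma_k-1|\le C(k+1)^{-\kappa}.
\end{equation}
We may assume that $k\ge1$ and $q=e^{i\phi}$ with $0\le\phi\le\pi$. Let $w_{k,j}=d_{k,j-1}-d_{k,j}$ for $j\geq1$, where $d_{k,j}=0$ for $j>k$. These numbers are nonnegative with sum $1$, and $(1-q)\sigma_k=1-\sum_jw_{k,j}q^j$. Hence
\begin{equation}\label{EK}
|(1-q)\sigma_k|\ge\sum_jw_{k,j}(1-\cos j\phi).
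\end{equation}

Let $\alpha<0$. If $k\phi\le1$, then $\re\sigma_k\ge1$. Suppose that $k\phi>1$. For $j\le k$ we have $w_{k,j}=|\alpha|A_{j-1}/j\ge cj^{-2}$. There are at least $1/\phi$ indices $j\le\min(k,\pi/\phi)$, and each contributes at least $c\phi^2$ to \eqref{EK}. So again $|\sigma_k|\ge c$. As $|\sigma_{k+1}-\sigma_k|=A_{k+1}\le Ck^\alpha$, we obtain \eqref{onestep}.

Let $\alpha>0$. If $k\phi\le1$, then $\re\sigma_k\ge\cos1\sum_jd_{k,j}\ge ck$. In this case \eqref{onestep} follows from the identity $\sigma_{k+1}=1+(A_k/A_{k+1})q\sigma_k$. Suppose that $k\phi>1$. Write $A_l'=A_l-A_{l-1}=(\alpha)_l/l!\asymp(l+1)^{\alpha-1}$ for $l\geq0$, with $A_{-1}=A'_{-1}=0$. Then $w_{k,j}=A'_{k+1-j}/A_k$, which is at least $c/k$ for $j\le m=\lceil k/2\rceil$. Moreover,
$$
\sum_{j=1}^m(1-\cos j\phi)\ge cm .
$$
For $1/2<m\phi\le\pi$ this follows from $1-\cos t\ge2t^2/\pi^2$ on $[0,\pi]$. For $m\phi>\pi$ it follows from $\sum_1^m\cos j\phi\le\pi/(2\phi)$. So \eqref{EK} gives $|(1-q)\sigma_k|\ge c$. Since $A_l'$ is monotone for $l\ge0$,
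$$
|(1-q)(\sigma_{k+1}-\sigma_k)|
\le\frac1{A_{k+1}}\sum_{l=0}^{k+1}|A'_l-A'_{l-1}|+1-\frac{A_k}{A_{k+1}}
\le C(k^{-\alpha}+k^{-1}).
$$
This proves \eqref{onestep}.

By \eqref{onestep}, the reciprocal $\sigma_k/\sigma_{k+1}$ is also $1+O((k+1)^{-\kappa})$. Apart from a fixed finite set of indices, both quotients have modulus at most $3/2$. Thus $|\sigma_l/\sigma_\nu|\le C(3/2)^{|l-\nu|}$. Now sum $|\sigma_{l+1}-\sigma_l|/|\sigma_\nu|$ over $l$ between $\nu$ and $k$, using $\nu+1\le(l+1)(1+|l-\nu|)$.
\end{proof}

With $u$ and $h$ as in \eqref{series} we associate the entire function
$$
g(\zeta)=\sum_kb_k\zeta^k,\qquad b_k=B_kc_k .
$$
This is a linear bijection of $\Na$ onto the entire functions, and $h(z)=\sum b_kZ^k\sigma_k(z)$.

\begin{prop}\label{compare}
For $\nu\in\N$ and $|z|=r>0$,
$$
\Big|\frac{h(z)}{\sigma_\nu(z)}-g(Z)\Big|\le C(\nu+1)^{-\kappa}\big(4^{-\nu}M(4r,g)+4^\nu M(r/4,g)\big),
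$$
where $C$ depends only on $\alpha$.
\end{prop}

\begin{proof}
Use Lemma \ref{ratio}, with $|b_k|r^k\le4^{-k}M(4r,g)$ for $k\ge\nu$ and $|b_k|r^k\le4^kM(r/4,g)$ for $k<\nu$.
\end{proof}

Let $\mu(r)=\max_k|b_k|r^k$ be the maximal term of $g$. The central index $\nu_g(r)$ is the largest $k$ for which the maximum is attained. It is nondecreasing in $r$.

\begin{lemma}\label{jump}
There is $K=K(\alpha)>1$ with the following property. If $g$ is not a polynomial, $r_j=|z_j|\to\infty$, and $h(z_j)=O(r_j^d)$ for some $d$, then $\nu_g(Kr_j)>\nu_g(r_j/K)$ for all large $j$.
\end{lemma}

\begin{proof}
If both indices equal $\nu$, then $|b_k|r_j^k\le K^{-|k-\nu|}|b_\nu|r_j^\nu$ for all $k$. For $K$ large, Lemma \ref{ratio} gives
$$
|h(z_j)|\ge|\sigma_\nu(z_j)|\,\mu(r_j)\Big(1-C\sum_{l\ge1}(2/K)^l\Big)\ge c\mu(r_j).
$$
This is impossible for large $j$, since $\mu(r)$ grows faster than every power of $r$.
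\end{proof}

\section{Functions vanishing along sparse sequences}\label{secseq}

This section contains the proof of Theorem \ref{main}. Let $\{z_j\}$ be sparse. Discarding $m$ points preserves sparseness and divides $\Pi(r)$ by a factor comparable to $r^m$ for $r\ge1$. We may therefore assume that $r_1\ge1$. Let $Z_j$ correspond to $z_j$ as in Section \ref{secquot}, let $n(r)=\#\{j:r_j\le r\}$, and set
$$
W(r)=\sum_j\frac{\sqrt{rr_j}}{r+r_j},\quad
P(\zeta)=\prod_j\Big(1-\frac\zeta{Z_j}\Big),\quad
L_j(\zeta)=\frac{P(\zeta)}{P'(Z_j)(\zeta-Z_j)} .
$$

\begin{lemma}\label{sparse}
The following statements hold.
\begin{enumerate}
\item As $r\to\infty$, we have $n(r)=O((\log r)^2)$, and both $n(2r)-n(r)$ and $W(r)$ are $o(\log n(r))$.
\item $4^{\mp n(r)}\Pi(4^{\pm1}r)\le e^{CW(r)}\Pi(r)$.
\item There is $r'\in[r,2r]$ such that $|P(\zeta)|\ge e^{-CW(r)}\Pi(r')$ for $|\zeta|=r'$.
\item $\displaystyle\frac{\sqrt r\,M(r,L_j)}{\Pi(r)}\le2D_j\,\frac{\sqrt{r_j}}{\Pi(r_j)}\,\frac{\sqrt{rr_j}}{r+r_j}$.
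\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cover the annulus $r<|z|\le2r$ by a bounded number of subsets of diameter at most $r$. If one of them contains $p$ points of the sequence, then $D_j\ge2^{p-1}$ at each of these points. Hence $m(r)=n(2r)-n(r)$ is $o(\log n(2r))$. It follows that $n(2r)\sim n(r)$ and $\sqrt{n(2r)}-\sqrt{n(r)}\to0$, which gives the assertions about $n$. For $\eps>0$ and large $r$ we get $m(2^lr)\le C_\eps+\eps(|l|+\log n(r))$ for all $l\in\Z$. It remains to note that $W(r)\le C\sum_l2^{-|l|/2}m(2^lr)$.

(2) For $1/4\le t\le4$, the difference $\log\Pi(tr)-\sum_{r_j\le r}\log(tr/r_j)$ lies between $0$ and $CW(r)$.

(3) The mean of $\log((t+r_j)/|t-r_j|)$ over $t\in[r,2r]$ is at most $C\sqrt{rr_j}/(r+r_j)$. Sum over $j$.

(4) For $|\zeta|=r$ we have $|P(\zeta)/(\zeta-Z_j)|\le\Pi(r)/(r+r_j)$. Also, $|P'(Z_j)|=\Pi(r_j)/(2r_jD_j)$.
\end{proof}

By (1) we have $\sum1/r_j<\infty$. Thus all products above converge, and $\Pi(r+3)\le C\Pi(r)$. We can now prove the uniqueness part of Theorem \ref{main}, in a slightly stronger form.

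\begin{theorem}\label{unique}
Let $\{z_j\}$ be sparse, and let $u\in\Na$ satisfy
\begin{equation}\label{cond}
\liminf_{r\to\infty}r^kM(r,u)/\Pi(r)=0\quad\text{for every }k\in\N .
\end{equation}
If $h(z_j)=O(r_j^d)$ for some $d\in\N$, then $h$ is a linear combination of $p_0,\dots,p_d$. If $h(z_j)\to0$, then $u=0$.
\end{theorem}

\begin{proof}
If $g$ is a nonzero polynomial of degree $m$, then $|h(z)|\asymp|z|^m$ for large $|z|$ by Lemma \ref{ratio}. So it suffices to show that $g$ is a polynomial. Suppose that it is not. By Lemma \ref{growth}, condition \eqref{cond} holds with $g$ in place of $u$.

\emph{Step 1: choice of a radius.} For large $k$ put
$$
\varphi_k(r)=r^{k+1/2}M(r,g)/\Pi(r).
$$
Choose $R\ge k$ with $\varphi_k(R)\le\varphi_k(1)/R$. Let $H$ be the maximum of $\varphi_k$ on $[1,R]$, attained at $s$, and let $n=n(s)$. All asymptotic statements below refer to $k\to\infty$. For fixed $a\geq 1$ we have $\varphi_k(2a)/\max_{[1,a]}\varphi_k\to\infty$. Hence $s\to\infty$ and $n\to\infty$. Clearly $s<R$.

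Let $\Lambda=\max_{[1,R]}W$, which is $O(\log\log R)$. The second derivative of $\log\Pi(e^t)$ is at most $W(e^t)$. By the three circles theorem,
$$
\log\varphi_k(e^t)+\tfrac12\Lambda(t-\log s)^2
$$
is therefore convex on $[0,\log R]$. At the interior point $\log s$ it is touched from above by $\log H+\frac12\Lambda(t-\log s)^2$, so it has its minimum there. Evaluating at $t=\log R$ gives $\log R\le\frac12\Lambda(\log(R/s))^2$. Thus $\log(R/s)\ge(\log R)^{1/3}$ for large $k$. Since $n=O((\log s)^2)$, we conclude that
\begin{equation}\label{window}
8ns\le R,\qquad s/n\ge4n .
\end{equation}
By the definition of $H$ and Lemma \ref{sparse}(2),
\begin{equation}\label{near}
4^{\mp(n(r)-k)}M(4^{\pm1}r,g)\le2e^{CW(r)}H\,\Pi(r)\,r^{-k-1/2},\qquad4\le r\le R/4 .
\end{equation}

\emph{Step 2: the number $n-k$ is large.} Let $K$ be as in Lemma \ref{jump}. An interval $[r,K^2r]$ contains $o(\log n)$ of the $n$ radii $r_j\le s$, uniformly in $r$. We can thus select at least $2n/\log n$ of these radii with consecutive ratios greater than $K^2$. Lemma \ref{jump} then gives $\nu_g(s)\ge n/\log n$ for large $k$. As $M(s,g)\le2\mu(2s)$,
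$$
M(4s,g)\ge\mu(4s)\ge2^{\nu_g(2s)}\mu(2s)\ge2^{\nu_g(s)-1}M(s,g).
$$
On the other hand, \eqref{near} with $r=s$ gives $M(4s,g)\le4^{n-k}n^{o(1)}M(s,g)$. Hence $n-k\ge n/(3\log n)$.

The interval $[s/n,2ns]$ consists of $O(\log n)$ dyadic intervals, so $n(r)=n+O((\log n)^2)$ on it by Lemma \ref{sparse}(1). Consequently,
\begin{equation}\label{large}
n(r)-k\ge\sqrt n,\quad n(r)\le2n,\quad W(r)=o(\log n)\qquad\text{for }s/n\le r\le2ns .
\end{equation}

\emph{Step 3: interpolation.} Choose $s'\in[ns,2ns]$ as in Lemma \ref{sparse}(3). For $|\zeta|=s$, the residue theorem gives
$$
\zeta^kg(\zeta)=\sum_{r_j<s'}Z_j^kg(Z_j)L_j(\zeta)
+\frac{P(\zeta)}{2\pi i}\int_{|w|=s'}\frac{w^kg(w)}{P(w)(w-\zeta)}\,dw .
$$
Put $H_j=r_j^{k+1/2}|g(Z_j)|/\Pi(r_j)$. Multiply the formula by $\sqrt s/\Pi(s)$ and take the maximum modulus. By Lemma \ref{sparse}(3) and (4), and since $D_j\le n^{o(1)}$ for $j\le2n$, we get
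\begin{equation}\label{absorb}
H\le n^{o(1)}\sum_{r_j<s'}H_j\frac{\sqrt{sr_j}}{s+r_j}+n^{-1/2+o(1)}H .
\end{equation}

For $r_j<s/n$ we use $H_j\le H$. These terms contribute at most $2Hn^{-1/2}W(s/n)$ to the sum. For $s/n\le r_j<s'$ we have
$$
|h(z_j)|\le M(r_j,g)/r_j\le M(r_j,g)/n
$$
by \eqref{window}, because $g$ is not a polynomial. We apply Proposition \ref{compare} at $z_j$ with $\nu=n(r_j)-k$. By \eqref{near} and \eqref{large}, this gives
$$
H_j\le CH/n+n^{-\kappa/2+o(1)}H,
$$
uniformly in these $j$. Since $W(s)=o(\log n)$, inequality \eqref{absorb} now yields $H\le n^{-\kappa/2+o(1)}H$. As $H>0$, this is a contradiction for large $k$.
\end{proof}

The same estimates produce functions that vanish on the sequence.

\begin{theorem}\label{exist}
Let $\{z_j\}$ be sparse and let $k\in\N$. There is a nonzero $u\in\Na$ such that $u(z_j)=0$ for all large $j$ and $M(r,u)=O(r^{-k}\Pi(r))$.
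\end{theorem}

\begin{proof}
It is enough to obtain $M(r,u)=O(r^{2\alpha+3}\Pi(r))$, since we may first discard any finite number of points. Let $X$ be the Banach space of entire functions with
$$
\|g\|=\sup_{r>0}\sqrt r\,M(r,g)/\Pi(r)<\infty .
$$
For $g\in X$, with associated function $h$, put $e_j(g)=h(z_j)/\sigma_{n(r_j)}(z_j)-g(Z_j)$. We have $n(r_j)\sim j$, so Proposition \ref{compare} and Lemma \ref{sparse} give
$$
|e_j(g)|\le j^{-\kappa+o(1)}\|g\|\,\Pi(r_j)/\sqrt{r_j},
$$
uniformly in $g$. Define $Sg=\sum_{j>J}e_j(g)L_j$. For large $J$, Lemma \ref{sparse}(4) shows that the series converges locally uniformly and that
$$
\|Sg\|\le\|g\|\sup_{r>0}\sum_{j>J}j^{-\kappa/2}\frac{\sqrt{rr_j}}{r+r_j}.
$$
The dyadic interval containing $r_j$ contains $o(\log j)$ radii. Summing over dyadic intervals, we see that the supremum tends to zero as $J\to\infty$.

Fix $J\geq1$ with $\|S\|\le1/2$, and solve $g+Sg=L_1$ in $X$. Evaluation at $Z_1$ gives $g(Z_1)=1$. Evaluation at $Z_j$ for $j>J$ gives $g(Z_j)+e_j(g)=0$, that is, $h(z_j)=0$. Finally $|c_k|\le|b_k|$, so \eqref{easy} and Cauchy's estimates give $M(r,u)\le Cr^{2\alpha+3}M(r+1,g)\le Cr^{2\alpha+3}\Pi(r)$ for $r\ge1$.
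\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{unique} shows that (2) implies (1). If (2) fails, then $r^{-k}\Pi(r)=O(\omega(r))$ for some $k$, and (1) fails by Theorem \ref{exist}.
\end{proof}

\begin{cor}\label{universal}
Statement (1) of Theorem \ref{main} holds for every sequence $z_j\to\infty$ in $\Hu$ if and only if $\liminf_{r\to\infty}\log\omega(r)/\log r<\infty$.
\end{cor}

\begin{proof}
If this lower limit is less than $\infty$, apply Theorem \ref{main} to a sparse subsequence. Otherwise choose $r_1\ge2$ and $r_{j+1}\ge2r_j$ such that $\omega(r)\ge r^j$ for $r\ge r_j$. Then $\Pi(r)\le Cr^j\le C\omega(r)$ for $r_j\le r<r_{j+1}$, so (2) fails for $z_j=ir_j$.
\end{proof}

Finally, we show that the definition of sparseness cannot be relaxed.

\begin{prop}\label{sparsesharp}
There are a sequence $\{z_j\}$ with $\log D_j=O(\log j)$ and a nonzero $u\in\Na$ such that \eqref{cond} holds and $u(z_j)=0$ for all $j$.
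\end{prop}

\begin{proof}
Fix an even integer $b>|\alpha|$. Let $a=i$ if $\alpha<0$ and $a=-i$ if $\alpha>0$. For even $\nu$ consider $f_\nu(\zeta)=\zeta^\nu(\zeta-a)^b$ and the points
$$
z=i\big(1+\nu^{-|\alpha|/b}e^\xi\big)e^{i\tau/\nu},\qquad(\xi,\tau)\in\R^2 .
$$
By \eqref{glue}, $y^{\alpha+1}Tf_\nu=(z/2i)^{\alpha+1}G_0-J_0$, where $G_0$ and $J_0$ are formed from $f_\nu$. Parametrize both integrals by $t\in[0,1]$ and substitute $t=1-v/\nu$. Since $\nu|z-a|$ and $\nu|\bar z-a|$ tend to infinity, dominated convergence gives
$$
(z/2i)^{\alpha+1}G_0(z)\sim C_1\nu^{-\alpha-1}z^\nu(z-a)^b,\qquad
J_0(z)\sim C_2\nu^{-1}\bar z^\nu(\bar z-a)^b
$$
as $\nu\to\infty$, locally uniformly in $(\xi,\tau)$. Here $C_1,C_2\in\C\setminus\{0\}$. The quotient of the two terms therefore tends to $C_3e^{\pm b\xi+2i\tau}$ with $C_3\ne0$.

This limit equals $1$ exactly at a sequence of points $(\xi_0,\tau_0+\pi m)$, $m\in\Z$. Fix $2b$ of them. For large even $\nu$, the function $Tf_\nu$ has winding number $\pm1$ along the unit circle about each, in the $(\xi,\tau)$-plane. Hence there is $\eta_\nu>0$ with the following property: if $f$ is entire and $M(2,f-f_\nu)<\eta_\nu$, then $Tf$ has $2b$ zeros in $\Hu\cap\{1\le|z|\le2\}$ with mutual distances at least $1/\nu$.

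Now let $f(\zeta)=\prod_{l\ge1}(1-\zeta/(aR_l))^b$, where $R_l>0$ and $R_{l+1}/R_l\ge4$. If these ratios increase fast enough, then for every large $l$ a constant multiple of $f(R_l\zeta)$ is within $\eta_\nu$ of $f_\nu$ on $|\zeta|\le2$, with $\nu=b(l-1)$. Thus $u=y^{\alpha+1}Tf$ has $2b$ zeros in $R_l\le|z|\le2R_l$ with mutual distances at least $R_l/(bl)$, for each $l\ge l_0$. Let $\{z_j\}$ consist of these zeros. Then $D_j\le Cj^{2b}$, and
$$
M(r,u)\le r^{\alpha+1}\prod_{l\ge1}\Big(1+\frac r{R_l}\Big)^b,\qquad
\Pi(r)\ge\prod_{l\ge l_0}\Big(1+\frac r{2R_l}\Big)^{2b}.
$$
Since $(1+t/2)^2\ge(1+t)\max(1,t/4)$ for $t\geq0$, condition \eqref{cond} follows.
\end{proof}

\section{Functions vanishing along half-lines}\label{secline}

On a line, $h$ is the restriction of an entire function of one variable. We can therefore use the following form of the Phragm\'en--Lindel\"of theorem (see \cite[Chapter 1]{Boas}): an entire function $\phi$ which is bounded on $\R$ and satisfies
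\begin{equation}\label{typezero}
\liminf_{r\to\infty}r^{-1}\log^+M(r,\phi)=0
\end{equation}
is constant. Applying this to $\phi(t^2)$, we see that an entire function which satisfies \eqref{half} and tends to zero along the positive axis vanishes identically.

Horizontal lines require a lemma on convolution equations.

\begin{lemma}\label{conv}
Let $m$ be a probability measure with compact support in $\C$, and write $Uf(z)=\int f(z+w)\,dm(w)$ for entire $f$.
\begin{enumerate}
\item If $f$ satisfies \eqref{typezero} and $Uf=0$, then $f=0$.
\item If $\phi$ is entire and $M(r,\phi)=O(e^{\delta\sqrt r})$, then $\phi=Uf$ for an entire $f$ with $M(r,f)=O(e^{\delta\sqrt r})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $1/\int e^{sw}dm(w)=\sum\beta_ls^l$ near $s=0$. Choose $B$ so that $|\beta_l|\le B^l$ for all $l$ and $|w|\le B$ on the support of $m$.

(1) Applying $\sum_{l\le N}\beta_l\partial^l$ to $Uf=0$ gives $f=-\sum_{l>N}\gamma_lf^{(l)}$, where
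$$
l!\,|\gamma_l|\le B^l\sum_{i\le N}\frac{l!}{(l-i)!}\le(2BN)^l .
$$
With $N=\lfloor r/(8B)\rfloor$, Cauchy's estimates yield $M(r/2,f)\le2^{-N}M(r,f)$. The right side has lower limit zero.

(2) Take $f=\sum\beta_l\phi^{(l)}$. Cauchy's estimate on a circle of radius $l^2$ gives $|\phi^{(l)}(z)|\le Cl^{-l}e^{\delta l}e^{\delta\sqrt{|z|}}$. This proves the bound for $f$ and justifies the termwise computation $Uf=\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{halfline}]
Suppose first that $\ell$ is not horizontal. After a real translation it lies on a ray $\{te^{i\theta}:t>0\}$. By Lemma \ref{growth}, the entire function
$$
\phi(t)=\sum_kc_kp_k(e^{i\theta})t^k
$$
satisfies \eqref{half}. It equals $h(te^{i\theta})$ for $t>0$, so $\phi=0$. By Lemma \ref{ratio} we have $|p_k(e^{i\theta})|\ge c$, and hence $u=0$. For the example, choose the $c_k$ so that $\phi(t)=\sin(\delta\sqrt t)/\sqrt t$ with $0<\delta<\eps$, and use \eqref{easy}.

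If $\ell$ lies on the line $y=y_0$, then $h(x+iy_0)=Uf(x)$ for a probability measure on the segment $[-iy_0,iy_0]$. By Lemma \ref{growth}, both $f$ and $Uf$ satisfy \eqref{half}. Thus $Uf=0$, and $f=0$ by Lemma \ref{conv}(1). The example is obtained from Lemma \ref{conv}(2) with $\phi(\pm t)=\sin(\delta\sqrt t)/\sqrt t$.
\end{proof}

For $\alpha=0$ the same reasoning gives the following result.

\begin{theorem}\label{harmonic}
Let $u\in\mathcal N_0$. Each of the following conditions implies that $u=0$.
\begin{enumerate}
\item The function $u$ satisfies \eqref{half}, and for every $k\ge1$ there is $\theta\in(0,\pi)$ such that $\sin k\theta\ne0$ and $u(te^{i\theta})=o(t^k)$ as $t\to+\infty$.
\item The function $u$ satisfies \eqref{typezero}, and $u(x_j+iy)=o(y)$ as $y\to+\infty$ for two real numbers $x_1\ne x_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Here $u=\sum_{l\ge1}c_{l-1}\im(z^l)$. For $k$ and $\theta$ as stated, the entire function $\sum_{l\ge k}c_{l-1}\sin(l\theta)t^{l-k}$ satisfies \eqref{half} and tends to zero as $t\to+\infty$. Hence it vanishes, and $c_{k-1}=0$.

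(2) The function $h(x_j+iy)=\frac12\int_{-1}^1f(x_j+isy)\,ds$ is even and entire in $y$. It satisfies \eqref{typezero} and tends to zero along $\R$, so it vanishes. Thus $f$ is odd about both $x_1$ and $x_2$. It is then periodic with period $2|x_2-x_1|$ and has mean zero over each period. Lemma \ref{conv}(1) gives $f=0$.
\end{proof}

Parts (1) and (2) extend \cite[Theorems 8.4 and 7.3]{OW}, respectively. The functions $e^{\eps x}\sin\eps y$ show that the growth condition in (2) is sharp.

\section{Functions vanishing along curves}\label{seccurve}

In this last section we prove Theorem \ref{curves}. The first part follows by placing a sufficiently dense sparse sequence on the set $E$.

\begin{proof}[Proof of Theorem \ref{curves}(1)]
Choose $3\le t_i\uparrow\infty$ and $\eps_i\to0$ such that $\eps_i\ge1/\log t_i$ and $\log^+M(e^{t_i},u)\le\eps_it_i^2\log t_i$. For large integers $l$ put
$$
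m_l=\max\{\lceil\sqrt{\eps_i}\log t_i\rceil:\ t_i\le3l\}.
$$
Then $m_l$ is nondecreasing and $m_l=o(\log l)$. Let $\{z_j\}$ consist of one point of $E$ on each circle of radius $\exp(l+p/m_l)$, $0\le p<m_l$.

The function $\log\coth(t/2)$ is decreasing and integrable on $(0,\infty)$, and it is $O(e^{-t})$ at infinity. So for $e^l\le r_j<e^{l+1}$, inequality \eqref{coth} gives
$$
\log D_j\le C\sum_{l'}e^{-|l'-l|}m_{l'}=o(\log l).
$$
Since $j\ge l-O(1)$, the sequence is sparse. The points with $t_i/3\le l\le t_i/2$ show that $\log\Pi(e^{t_i})\ge c\sqrt{\eps_i}\,t_i^2\log t_i$. Hence \eqref{cond} holds, and Theorem \ref{unique} applies.
\end{proof}

We turn to the counterexample, and fix $1/4<\rho<1/2$. Let $m$ be the probability measure on $[-1,1]$ proportional to $(1-s)^\alpha ds$, so that
$$
Tf(x+iy)=\int f(x+isy)\,dm(s).
$$
Put $\Phi(\lambda)=\int e^{i\lambda s}dm(s)$. We shall build $f$ from $\exp(\lambda_0\zeta^\rho)$, where $\lambda_0$ is a zero of $\Phi$.

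\begin{lemma}\label{zero}
For every $\delta>0$ there is a simple zero $\lambda_0$ of $\Phi$ such that $|\arg\lambda_0|<\delta$ and $\Phi(t\lambda_0)\neq0$ for $0\le t<1$.
\end{lemma}

\begin{proof}
The function $\Phi$ has exponential type, is bounded on $\R$, and has indicator diagram $[-i,i]$. By the Cartwright--Levinson theorem \cite[Lecture 17]{Levin}, such a function has $(1+o(1))r/\pi$ zeros with $|\lambda|\le r$ and $|\arg\lambda|<\delta$, for each small $\delta$. On the ray through one of them, take the zero nearest to the origin.

Write $\Phi(\lambda)=e^{i\lambda}\Psi(2i\lambda)$ with $\Psi(w)=(\alpha+1)\int_0^1t^\alpha e^{-wt}dt$. Integration by parts gives $w\Psi'=(\alpha+1)(e^{-w}-\Psi)$, so all zeros are simple.
\end{proof}

\begin{lemma}\label{volterra}
Let $\lambda_0$ be as in Lemma \ref{zero}, with $\re\lambda_0>0$. There are $b\in\R$ and a bounded continuous function $\phi$ on $(0,1]$ such that
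$$
F(\xi)=\int_0^1e^{\lambda_0(1-\tau)\xi}\phi(\tau)\,d\tau
$$
is unbounded as $\xi\to+\infty$, while
\begin{equation}\label{small}
\int F((x+isy)^\rho)\,dm(s)=O(x^{-\rho})
\end{equation}
as $x\to+\infty$ with $y=(x^{1-\rho}+bx^{1-2\rho})/\rho$.
\end{lemma}

\begin{proof}
With $\xi=x^\rho$ we have $(x+isy)^\rho=\xi+\Delta(s,1/\xi)$, where
$$
\Delta(s,\eta)=\frac{(1+is(\eta+b\eta^2)/\rho)^\rho-1}\eta
=is+\Big(ibs+\frac{1-\rho}{2\rho}s^2\Big)\eta+O(\eta^2)
$$
is analytic near $\eta=0$, uniformly for $s\in[-1,1]$. Expand
$\int e^{\lambda\Delta(s,\eta)}dm(s)=\sum_j\Phi_j(\lambda)\eta^j$. Then
$$
\Phi_0=\Phi,\qquad\Phi_1(\lambda)=b\lambda\Phi'(\lambda)-\frac{1-\rho}{2\rho}\lambda\Phi''(\lambda).
$$
Since $\re\lambda_0>0$, we can choose $b\in\R$ so that $\beta=\Phi_1(\lambda_0)/\Phi'(\lambda_0)$ has real part $1$.

Put $X=\lambda_0\xi$ and $a_j(\tau)=\lambda_0^j\Phi_j(\lambda_0(1-\tau))$. By Cauchy's estimates there is $B$ such that $|a_j(\tau)|\le CB^j$ for complex $|\tau|\le2$. Hence
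$$
Q(t,\tau)=\sum_{j\ge1}a_j(\tau)\frac{(t-\tau)^{j-1}}{(j-1)!}
$$
is analytic and bounded by $Ce^{B|t-\tau|}$. For $j\geq1$ we have
$$
X^{-j}e^{-X\tau}=\int_\tau^\infty e^{-Xt}\frac{(t-\tau)^{j-1}}{(j-1)!}\,dt .
$$
Extend $\phi$ by zero for $\tau>1$. For large $\xi$, the left side of \eqref{small} then equals
$$
e^X\int_0^\infty e^{-Xt}\Big(a_0(t)\phi(t)+\int_0^tQ(t,\tau)\phi(\tau)\,d\tau\Big)dt .
$$
The part with $t>1$ is $O(1/\xi)$. So \eqref{small} holds if the expression in parentheses vanishes for $0<t\le1$.

The only zero of $a_0$ on $[0,1]$ is a simple zero at $0$. Thus $K(t,\tau)=-tQ(t,\tau)/a_0(t)$ is smooth on $[0,1]^2$, and $K(0,0)=\beta$. We have to solve
$$
t\phi(t)=\int_0^tK(t,\tau)\phi(\tau)\,d\tau .
$$
For $\phi=v'$ with $v(0)=0$, this reads $tv'=K(t,t)v-\int_0^t\partial_\tau K(t,\tau)v(\tau)\,d\tau$. Set $v=v_0w$, where
$$
v_0(t)=t^\beta\exp\int_0^t\frac{K(\tau,\tau)-\beta}\tau\,d\tau,\qquad|v_0(t)|\asymp t .
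$$
The equation becomes
$$
w'(t)=-\frac1{tv_0(t)}\int_0^t\partial_\tau K(t,\tau)v_0(\tau)w(\tau)\,d\tau .
$$
The right side is bounded by $C\sup_{[0,t]}|w|$. Picard iteration therefore gives a Lipschitz solution on $[0,1]$ with $w(0)=1$. The resulting function $\phi(t)=\beta t^{\beta-1}+O(t)$ is bounded and continuous on $(0,1]$. Finally,
$$
F(\xi)=e^X\big(\Gamma(\beta+1)X^{-\beta}+O(\xi^{-2})\big),
$$
which is unbounded because $|X^{-\beta}|\asymp1/\xi$.
\end{proof}

It remains to replace $F(\zeta^\rho)$ by an entire function. This is where the assumption $\rho>1/4$ is used.

\begin{proof}[Proof of Theorem \ref{curves}(2)]
Consider the Mittag-Leffler function
$$
\mathcal E(w)=\frac1\rho\sum_{k=0}^\infty\frac{w^k}{\Gamma(1+k/\rho)}
=\frac1{2\pi i\rho}\int\frac{s^{1/\rho-1}e^s}{s^{1/\rho}-w}\,ds ,
$$
which satisfies $\log M(r,\mathcal E)=O(r^\rho)$. In Hankel's integral we take a contour made of two rays $\arg s=\pm\psi$ joined by a large circular arc. Since $\rho>1/4$, we can choose $\psi$ and $0<\delta<1$ with $\pi/2<\psi<\rho(2\pi-\delta)$. For $|\arg w|\le\delta$, the only pole in $|\arg s|\le\psi$ is $s=w^\rho$. Shrinking the arc gives
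$$
\mathcal E(w)=\exp(w^\rho)+O\big(1/(1+|w|)\big),\qquad|\arg w|\le\delta .
$$

Choose $\lambda_0$ as in Lemma \ref{zero} with $|\arg\lambda_0|<\rho\delta/2$, and let $b$, $\phi$ and $F$ be as in Lemma \ref{volterra}. The function
$$
f(\zeta)=\int_0^1\mathcal E\big((\lambda_0(1-\tau))^{1/\rho}\zeta\big)\phi(\tau)\,d\tau
$$
is entire, and $\log^+M(r,f)=O(r^\rho)$. By dominated convergence, $f(\zeta)-F(\zeta^\rho)\to0$ uniformly as $\zeta\to\infty$ in the sector $|\arg\zeta|\le\delta/2$. In particular $f\ne0$.

Along our curve $y/x\to0$, so the segments $[\bar z,z]$ eventually lie in this sector. By \eqref{small}, $Tf\to0$ along the curve. The function $u=y^{\alpha+1}Tf$ has all the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{BCT} A. Borichev, R. Chill and Yu. Tomilov, Uniqueness theorems for (sub-)harmonic functions with applications to operator theory, \emph{Proc. London Math. Soc.} 95 (2007), 687--708.

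\bibitem{BGM} O. A. Bozhenko, A. F. Grishin and K. G. Malyutin, An interpolation problem in the class of entire functions of zero order, \emph{Izv. Math.} 79 (2015), 233--256.

\bibitem{Carlson} B. C. Carlson, \emph{Special Functions of Applied Mathematics}, Academic Press, New York, 1977.

\bibitem{CW} M. Carlsson and J. Wittsten, The Dirichlet problem for standard weighted Laplacians in the upper half plane, \emph{J. Math. Anal. Appl.} 436 (2016), 868--889.

\bibitem{Darboux} G. Darboux, \emph{Le\c cons sur la th\'eorie g\'en\'erale des surfaces}, Vol. 2, Gauthier-Villars, Paris, 1889.

\bibitem{Gilbert} R. P. Gilbert, \emph{Function Theoretic Methods in Partial Differential Equations}, Academic Press, New York, 1969.

\bibitem{Levin} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{OW} A. Olofsson and J. Wittsten, Uniqueness theorems for weighted harmonic functions in the upper half-plane, arXiv:2201.04575 (2022).

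\bibitem{ST} D. Siegel and E. O. Talvila, Uniqueness for the $n$-dimensional half space Dirichlet problem, \emph{Pacific J. Math.} 175 (1996), 571--587.

\end{thebibliography}

\end{document}
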